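\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sat}{{\rm sat}}

\begin{document}

\title[Epsilon multiplicity and Amao multiplicities]{A short proof that epsilon multiplicity is a limit of Amao multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cutkosky and Landsittel which expresses epsilon multiplicity as a limit of Amao multiplicities. Okounkov bodies are replaced by one inequality between lengths, proven by counting along the Rees valuations of the ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian local ring $(R,m_R)$ of dimension $d$, and write $J^{\sat}=J:m_R^{\infty}$ for the saturation of an ideal $J$. Ulrich and Validashti \cite{UV} attach to $I$ its epsilon multiplicity
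$$
\epsilon(I)=\limsup_{n\rightarrow\infty}\frac{\ell_R((I^n)^{\sat}/I^n)}{n^d/d!}.
$$
This number need not be rational \cite{CHST}. For analytically unramified $R$, Cutkosky proved in Corollary 6.3 \cite{C1} that the sequence converges.

Two ideals $I\subset J$ with $\ell_R(J/I)<\infty$ also have a multiplicity. The lengths $\ell_R(J^k/I^k)$ are finite, and for large $k$ they are given by a polynomial of degree at most $d$ (\cite{Am}, \cite{R2}). The Amao multiplicity of the pair is
$$
a(I,J)=\lim_{k\rightarrow\infty}\frac{\ell_R(J^k/I^k)}{k^d/d!}.
$$
Our purpose is to give a new proof of the following volume = multiplicity formula.

\begin{theorem}[Cutkosky and Landsittel, Theorem 1.1 \cite{CL}]\label{TheoremA}
For every ideal $I$ in an analytically unramified local ring $R$ of dimension $d$,
$$
\epsilon(I)=\lim_{m\rightarrow\infty}\frac{a(I^m,(I^m)^{\sat})}{m^d}.
$$
\end{theorem}

We deduce this in Section \ref{SecEM} from Theorem \ref{MainIneq}, which provides a constant $C$ such that
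\begin{equation}\label{eqLech}
\ell_R(J/I^m)\le \frac{a(I^m,J)}{d!}+Cm^{d-1}
\end{equation}
whenever $I^m\subset J\subset (I^m)^{\sat}$. The convergence theorem of \cite{C1} is not assumed. It comes out of the proof, together with a one-sided error term.

\begin{corollary}\label{CorB}
With $R$ and $I$ as in Theorem \ref{TheoremA}, the limsup defining $\epsilon(I)$ is a limit, and
$$
\ell_R((I^n)^{\sat}/I^n)\le \epsilon(I)\frac{n^d}{d!}+O(n^{d-1}).
$$
\end{corollary}

Theorem \ref{TheoremA} has been extended by Landsittel \cite{La} to rings whose completion has a nilradical of dimension less than $d$, and by Cutkosky \cite{C2} to all Noetherian local rings. A related formula is due to Sarkar \cite{Sa}. These papers all take the results of \cite{CL} as input. In Section \ref{SecNil}, which is not needed for Theorem \ref{TheoremA}, we show that (\ref{eqLech}) also suffices for Cutkosky's extension.

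The proof in \cite{CL} passes through a theorem on infinitely many graded families of ideals (Theorem 4.1 \cite{CL}), which we neither use nor reprove. It truncates these families by means of Swanson's theorem on primary decompositions of powers \cite{Sw} and a linear comparison of a valuation with the $m_R$-adic order. It then applies the volume and approximation theorems for Okounkov bodies (\cite{Ok}, \cite{LM}, \cite{KK}). None of these tools appears below. Besides textbook facts, we need only two classical theorems of Rees on integral closures of powers, which are stated in Section \ref{SecMT}. The central observation is that a finite set $S\subset\Z^d$ gives exactly $k^d\#S$ points
$$
k\gamma+\alpha,\qquad \gamma\in S,\quad \alpha\in\{0,\ldots,k-1\}^d.
$$

Several ideas come from earlier work. Counting dimensions by a valuation of maximal rank is the starting point of \cite{Ok}, \cite{LM} and \cite{KK}, and finite residue extensions are treated in \cite{C1}. The count just displayed underlies Lech's inequality \cite{Le} for monomial ideals, of which (\ref{eqLech}) is a relative analogue. Dilated sets of values are also used by Hern\'andez and Jeffries \cite{HJ} and by Das and Meng \cite{DM}. A projective counterpart of (\ref{eqLech}) is the effective Hilbert--Samuel bound of Yuan and Zhang \cite{YZ}. Katz and Validashti \cite{KV} relate multiplicities of arbitrary ideals to the Rees valuations centered on $m_R$. We treat these valuations one after another, much as minimal primes are treated in \cite{CL}. The elementary Lemmas \ref{LemmaH} and \ref{LemmaEasy} can be found in \cite{C2}; we include their proofs.

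\section{Subspaces and their powers}

The product of two subspaces of an algebra over a field $\kappa$ is the span of the products of their elements.

\begin{lemma}\label{LemmaBox}
Let $G$ be a domain containing a field $\kappa$, whose quotient field $E$ is finitely generated of transcendence degree $d$ over $\kappa$. There is a finite dimensional subspace $W\subset G$ such that
$$
\dim_\kappa (VW)^k\ge k^d\dim_\kappa V
$$
for all finite dimensional subspaces $V\subset G$ and all $k\ge1$.
\end{lemma}

\begin{proof}
It is enough to find $W$ in $E$, since clearing denominators in $W$ does not change $\dim_\kappa(VW)^k$.

The field $E$ is finite over a rational function field $\kappa(z_1,\ldots,z_d)$. The lexicographic monomial valuation of this subfield has value group $\Z^d$ and residue field $\kappa$. Extend it to a valuation $\nu$ of $E$. The ramification index and the residue degree are finite (Chapter VI, Section 11 \cite{ZS}). So the value group of $\nu$ is again free of rank $d$, and the residue field $\kappa'$ of $\nu$ has finite degree $s$ over $\kappa$. Choose $y_1,\ldots,y_d\in E$ whose values are a basis of the value group, and use this basis to identify the group with $\Z^d$. Choose $w_1=1,w_2,\ldots,w_s$ of value zero whose residues are a $\kappa$-basis of $\kappa'$. Let $W$ be the span of the elements $w_jy^\beta$ with $1\le j\le s$ and $\beta\in\{0,1\}^d$.

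Elements with distinct values are linearly independent, so $\nu$ takes finitely many values on $V\setminus\{0\}$. Choose $f_1,\ldots,f_t\in V$, one for each value. The filtration of $V$ by value has $t$ nonzero quotients, each of which embeds in $\kappa'$. Hence $\dim_\kappa V\le st$.

The space $(VW)^k=V^kW^k$ contains the $stk^d$ elements
$$
f_i^k\,w_j\,y^\alpha,\qquad 1\le i\le t,\quad 1\le j\le s,\quad \alpha\in\{0,\ldots,k-1\}^d.
$$
Take a nontrivial $\kappa$-linear combination of them and group its terms according to $(i,\alpha)$. A nontrivial combination of the $w_j$ has value zero, so each group with a nonzero coefficient has value $k\nu(f_i)+\alpha$. This vector determines $\alpha$, by reduction modulo $k$, and then determines $i$. The groups thus have distinct values, and their sum is not zero. So the $stk^d$ elements are linearly independent.
\end{proof}

\section{Divisorial valuations and lengths}

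In this section $R$ is a Noetherian local ring of dimension $d>0$ with residue field $\kappa$. Let $P$ be a minimal prime of $R$. Let $v$ be a valuation of the quotient field of $R/P$ which has value group $\Z$ and is nonnegative on $R/P$. We regard $v$ as a function on $R$, infinite on $P$. We call $v$ a \emph{divisorial valuation centered on $m_R$} if it is positive on $m_R$ and its residue field is finitely generated over $\kappa$ of transcendence degree $\dim R/P-1$.

For such a valuation put $K_b=\{f\in R\mid v(f)\ge b\}$, so that $m_R^b+P\subset K_b$. For an ideal $F$ put
$$
\ell_v(F,b)=\ell_R(F/F\cap K_b)=\ell_R((F+K_b)/K_b).
$$
This length is finite, and it does not decrease when $F$ is enlarged.

\begin{proposition}\label{PropVal}
Let $v$ be a divisorial valuation centered on $m_R$. There is a constant $C_v$ such that
$$
\ell_v(F^k,kb)\ge k^d\left(\ell_v(F,b)-C_vb^{d-1}\right)
$$
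for all ideals $F\subset R$ and all integers $b,k\ge1$.
\end{proposition}

\begin{proof}
If $\dim R/P<d$, then $\ell_v(F,b)\le\ell_R(R/(m_R^b+P))=O(b^{d-1})$, and the right side is negative for a large $C_v$. So assume that $\dim R/P=d$.

Let $L$ be the residue field of $v$. The graded $\kappa$-algebra $G=\bigoplus_{j\ge0}K_j/K_{j+1}$ is a subring of the associated graded ring $L[T]$ of the valuation ring. Every nonzero homogeneous element of $L[T]$ is the initial form of a fraction of elements of $R/P$, and so is a fraction of elements of $G$. Thus $G$ is a domain with quotient field $L(T)$, and Lemma \ref{LemmaBox} applies to it. Fix $W$ as in that lemma, and $c$ with $W\subset G_{\le c}$.

Next we bound the graded pieces of $G$. Fix a nonzero homogeneous $x\in G$ of degree $e>0$. For $0\le j<b$, the spaces $G_j,xG_j,\ldots,x^{b-1}G_j$ all have the same dimension and lie in distinct degrees below $(e+1)b$. Hence
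\begin{equation}\label{eqPiece}
\dim_\kappa G_j\le \frac{\ell_R(R/K_{(e+1)b})}{b}\le\frac{\ell_R(R/m_R^{(e+1)b})}{b}\le C'b^{d-1}
\end{equation}
with $C'$ independent of $j$ and $b$.

Let $F^*=\bigoplus_j (F\cap K_j)/(F\cap K_{j+1})\subset G$ be the initial ideal of $F$. Then $\ell_v(F,b)=\dim_\kappa F^*_{<b}$ and $(F^*)^k\subset (F^k)^*$. Take $V=F^*_{<b-c}$. We have $VW\subset F^*_{<b}$, and so $(VW)^k\subset (F^k)^*_{<kb}$. Lemma \ref{LemmaBox} and (\ref{eqPiece}) give
$$
\ell_v(F^k,kb)\ge k^d\dim_\kappa V\ge k^d\left(\ell_v(F,b)-cC'b^{d-1}\right).
$$
\end{proof}

\section{The main inequality}\label{SecMT}

This section is devoted to the inequality on which Theorem \ref{TheoremA} rests.

\begin{theorem}\label{MainIneq}
Let $I$ be a proper ideal in an analytically unramified local ring $R$ of dimension $d>0$. There is a constant $C$ such that
$$
\ell_R(J^k/I^{mk})\ge k^d\left(\ell_R(J/I^m)-Cm^{d-1}\right)
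$$
for all $m,k\ge1$ and all ideals $J$ with $I^m\subset J\subset (I^m)^{\sat}$. In particular, letting $k\rightarrow\infty$, the inequality (\ref{eqLech}) holds.
\end{theorem}

We use the following two theorems of Rees. A bar denotes integral closure, and $I^j=R$ for $j\le0$.

\begin{itemize}
\item[(R1)] (Chapter 10 \cite{HS}) Let $I$ be a nonzero proper ideal in a complete Noetherian local domain $D$. There are finitely many valuations $v$ of the quotient field, with value group $\Z$, nonnegative on $D$ and positive on $I$, such that for all $n\ge 1$,
$$
\overline{I^n}=\{f\in D\mid v(f)\ge nv(I)\mbox{ for each }v\}.
$$
These are the Rees valuations of $I$. Those which are positive on $m_D$ are divisorial valuations centered on $m_D$.
\item[(R2)] (\cite{R1}, Theorem 9.1.2 \cite{HS}) For an ideal $I$ in an analytically unramified local ring, there is $c\ge0$ such that $\overline{I^n}\subset I^{n-c}$ for all $n$.
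\end{itemize}

The last assertion of (R1) is the dimension formula, applied to the normalized blow up of $I$, which is of finite type over the excellent ring $D$.

For a finitely generated $R$-module $M$, let $h(M)=\ell_R(H^0_{m_R}(M))$ be the length of its largest submodule of finite length. Thus $h(R/I^n)=\ell_R((I^n)^{\sat}/I^n)$. For a submodule $M'\subset M$, left exactness gives
$$
h(M')\le h(M)\le h(M')+h(M/M').
$$

\begin{lemma}\label{LemmaH}
Let $I$ be a proper ideal in a Noetherian local ring $R$ of dimension $d>0$, and let $N=\bigoplus N_n$ be a finitely generated graded module over the Rees algebra $R[It]$. Then $h(N_n)=O(n^{d-1})$. In particular, for fixed $c\ge0$,
$$
h(I^{n-c}/I^n)=O(n^{d-1})\qquad\mbox{and}\qquad h(R/I^n)=O(n^d).
$$
\end{lemma}

\begin{proof}
The submodule $H^0_{m_R}(N)$ is finitely generated, so it is a module over $R[It]/m_R^qR[It]$ for some $q$. The dimension of this ring is the analytic spread of $I$, which is at most $d$. So the Hilbert polynomial of $H^0_{m_R}(N)$ has degree less than $d$. For the next assertion take $N=\bigoplus_{n\ge0}I^{n-c}/I^n$. The last one follows from $h(R/I^n)\le\sum_{j=1}^nh(I^{j-1}/I^j)$.
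\end{proof}

\begin{proof}[Proof of Theorem \ref{MainIneq}]
Completion preserves the hypotheses and the lengths in question, so we assume that $R$ is complete. Consider the Rees valuations of the ideals $I(R/P)$, where $P$ runs over the minimal primes not containing $I$. Let $v_1,\ldots,v_r$ be those which are positive on $m_R$ (possibly $r=0$), and put $e_i=v_i(I)$. Define two descending chains of ideals by
$$
\begin{array}{ll}
F_0=J,& F_i=\{f\in F_{i-1}\mid v_i(f)\ge me_i\},\\[3pt]
F'_0=J^k,& F'_i=\{f\in F'_{i-1}\mid v_i(f)\ge kme_i\}.
\end{array}
$$
Then $F_i^k\subset F'_i$ for all $i$, and $I^m\subset F_r$ and $I^{mk}\subset F'_r$. By Proposition \ref{PropVal},
$$
\begin{aligned}
\ell_R(F'_{i-1}/F'_i)&=\ell_{v_i}(F'_{i-1},kme_i)\ge\ell_{v_i}(F_{i-1}^k,kme_i)\\
&\ge k^d\left(\ell_R(F_{i-1}/F_i)-C_{v_i}(me_i)^{d-1}\right).
\end{aligned}
$$
Sum over $i$ and put $C_1=\sum_i C_{v_i}e_i^{d-1}$ to get
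\begin{equation}\label{eqSum}
\ell_R(J^k/I^{mk})\ge\ell_R(J^k/F'_r)\ge k^d\left(\ell_R(J/F_r)-C_1m^{d-1}\right).
\end{equation}

We claim that every $f\in F_r$ is integral over $I^m$. This can be tested modulo each minimal prime $P$ (Proposition 1.1.5 \cite{HS}). Since $f\in(I^m)^{\sat}$, we have $m_R^qf\subset I^m$ for some $q$. If $I\subset P$, then $f\in P$, because $P\ne m_R$. Otherwise let $v$ be a Rees valuation of $I(R/P)$. If $v$ is one of the $v_i$, then $v(f)\ge mv(I)$ by the definition of $F_r$. If it is not, then $v(x)=0$ for some $x\in m_R$, and $v(f)=v(x^qf)\ge mv(I)$. The claim now follows from (R1).

By the claim and (R2), $F_r/I^m$ is a submodule of $I^{m-c}/I^m$, and it has finite length. Lemma \ref{LemmaH} gives
$$
\ell_R(F_r/I^m)\le h(I^{m-c}/I^m)\le C_2m^{d-1},
$$
with $C_2$ independent of $m$ and $J$. Together with (\ref{eqSum}), this proves the theorem with $C=C_1+C_2$.
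\end{proof}

\section{Epsilon multiplicity and Amao multiplicities}\label{SecEM}

From now on, write
$$
J_n=(I^n)^{\sat},\qquad \epsilon_n=\frac{\ell_R(J_n/I^n)}{n^d/d!},\qquad a_n=\frac{a(I^n,J_n)}{n^d}.
$$
If $I=R$, both sequences are zero. If $I\ne R$ and $d=0$, then $J_n=R$ and $I$ is nilpotent, so both sequences are eventually equal to $\ell_R(R)$. We therefore assume that $I\ne R$ and $d>0$. The sequence $\epsilon_n$ is then bounded, by Lemma \ref{LemmaH}.

\begin{lemma}\label{LemmaEasy}
In any Noetherian local ring, $a_m\le\liminf_{n\rightarrow\infty}\epsilon_n$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Fix $m$ and let $k=\lceil n/m\rceil$. Since $J_m^k/I^{mk}$ has finite length,
$$
\ell_R(J_m^k/I^{mk})\le h(R/I^{mk})\le h(R/I^n)+h(I^n/I^{mk}).
$$
The last term is at most $h(I^{mk-m}/I^{mk})$, which is $O(n^{d-1})$ by Lemma \ref{LemmaH}. Divide by $n^d/d!$ and let $n\rightarrow\infty$.
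\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA} and Corollary \ref{CorB}]
Inequality (\ref{eqLech}) with $J=J_m$ and Lemma \ref{LemmaEasy} give
$$
\epsilon_m-\frac{d!\,C}{m}\le a_m\le\liminf_{n\rightarrow\infty}\epsilon_n
$$
for all $m\ge 1$. Taking the limsup over $m$ shows that $\epsilon_m$ converges, necessarily to $\epsilon(I)$. The same two inequalities then show that $a_m\rightarrow\epsilon(I)$ and that $\epsilon_m\le\epsilon(I)+d!\,C/m$.
\end{proof}

\section{Arbitrary Noetherian local rings}\label{SecNil}

Inequality (\ref{eqLech}) can fail in the presence of nilpotents. For example, in $R=\kappa[[x,y]]/(y^2)$ the ideals $I=(x)$ and $J=(x^m,y)$ have $\ell_R(J/I^m)=m$ and $a(I^m,J)=0$. Applied to the components of $\hat R$, however, it yields the general form of Theorem \ref{TheoremA}. The multiplier $x$ and the prime filtration below are those used in the proofs of Theorems 3.2 and 3.4 \cite{C2}, and (\ref{eqLech}) replaces the appeals made there to Theorem 4.1 \cite{CL}.

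\begin{theorem}[Cutkosky \cite{C2}]
For an ideal $I$ in any Noetherian local ring $R$, both $\epsilon_n$ and $a_n$ converge to $\epsilon(I)$.
\end{theorem}

\begin{proof}
Saturation commutes with completion, so we may assume that $R$ is complete. By Lemma \ref{LemmaEasy}, it suffices to prove that $\liminf a_n\ge\epsilon(I)$.

We first show that if $P$ is a prime and $D=R/P$ has dimension $d$, then
\begin{equation}\label{eqLift}
\liminf_{n\rightarrow\infty}\frac{a(I^nD,J_nD)}{n^d}\ge\epsilon(ID).
\end{equation}
As $P$ is minimal, $xP^e=0$ for some $x\notin P$ and $e\ge1$. The Artin--Rees lemma in the domain $D$ gives $c$ with $I^nD:_Dx\subset I^{n-c}D$ for all $n$. Fix $m$, let $H\subset R$ be the preimage of $(I^mD)^{\sat}$, and put $k=\lceil n/m\rceil+e$. A power of $m_R$ multiplies $xH^k$ into $x(I^m+P)^k\subset I^{m(k-e)}\subset I^n$, so $xH^k\subset J_n$. Multiplication by $x$ thus defines a map
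$$
H^kD/I^{mk}D\rightarrow J_nD/I^nD.
$$
Its kernel is a finite length submodule of $I^{n-c}D/I^{mk}D$. Since $mk-n$ is bounded, the kernel has length $O(n^{d-1})$ by Lemma \ref{LemmaH}. Using also (\ref{eqLech}) in $D$, we obtain
$$
\liminf_{n\rightarrow\infty}\frac{a(I^nD,J_nD)}{n^d}\ge\liminf_{n\rightarrow\infty}\frac{\ell_R(J_nD/I^nD)}{n^d/d!}\ge\frac{a(I^mD,(I^mD)^{\sat})}{m^d}.
$$
Letting $m\rightarrow\infty$ and applying Theorem \ref{TheoremA} to $D$ proves (\ref{eqLift}).

Now take a filtration $0=M_0\subset\cdots\subset M_t=R$ with $M_i/M_{i-1}\cong D_i=R/P_i$ for primes $P_i$, and let $\Lambda=\{i\mid\dim D_i=d\}$. For an ideal $B$, let $B_{[i]}$ be the image of $B\cap M_i$ in $D_i$. Then $BD_i\subset B_{[i]}$, and by Artin--Rees there is $c$ with $(I^n)_{[i]}\subset I^{n-c}D_i$ for all $n$ and $i$. If $I^n\subset B\subset J_n$, then
\begin{equation}\label{eqFilt}
\ell_R(B/I^n)=\sum_{i=1}^t\ell_R\left(B_{[i]}/(I^n)_{[i]}\right).
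\end{equation}

For $B=J_n$, the $i$-th term of (\ref{eqFilt}) is at most
$$
h(D_i/I^{n-c}D_i)+h\left(I^{n-c}D_i/(I^n)_{[i]}\right).
$$
By Lemma \ref{LemmaH}, the second summand is $O(n^{d-1})$. So is the first when $i\notin\Lambda$, by the same lemma in $D_i$, or trivially if $D_i$ is a field. Hence $\epsilon(I)\le\sum_{i\in\Lambda}\epsilon(ID_i)$.

For $B=J_m^k$ and $n=mk$, the kernel of the natural map $BD_i/I^nD_i\rightarrow B_{[i]}/(I^n)_{[i]}$ is a finite length submodule of $I^{n-c}D_i/I^nD_i$, and so has length $O(n^{d-1})$. Letting $k\rightarrow\infty$ in (\ref{eqFilt}) gives $a(I^m,J_m)\ge\sum_{i\in\Lambda}a(I^mD_i,J_mD_i)$. By (\ref{eqLift}), we conclude that
$$
\liminf_{m\rightarrow\infty}a_m\ge\sum_{i\in\Lambda}\epsilon(ID_i)\ge\epsilon(I).
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} J. O. Amao, On a certain Hilbert polynomial, J. London Math. Soc. (2) 14 (1976), 13--20.

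\bibitem{C1} S. D. Cutkosky, Asymptotic multiplicities of graded families of ideals and linear series, Adv. Math. 264 (2014), 55--113.

\bibitem{C2} S. D. Cutkosky, Limits of Amao multiplicities and epsilon multiplicity, arXiv:2608.12238.

\bibitem{CHST} S. D. Cutkosky, H. T. H\`a, H. Srinivasan and E. Theodorescu, Asymptotic behavior of the length of local cohomology, Canad. J. Math. 57 (2005), 1178--1192.

\bibitem{CL} S. D. Cutkosky and S. Landsittel, Epsilon multiplicity is a limit of Amao multiplicities, arXiv:2404.08769.

\bibitem{DM} Sudipta Das and C. Meng, Asymptotic colengths for families of ideals: an analytic approach, arXiv:2410.11991.

\bibitem{HJ} D. J. Hern\'andez and J. Jeffries, Local Okounkov bodies and limits in prime characteristic, Math. Ann. 372 (2018), 139--178.

\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

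\bibitem{KV} D. Katz and J. Validashti, Multiplicities and Rees valuations, Collect. Math. 61 (2010), 1--24.

\bibitem{KK} K. Kaveh and A. G. Khovanskii, Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. 176 (2012), 925--978.

\bibitem{La} S. Landsittel, Some formulas for epsilon multiplicity in local rings, arXiv:2502.10895.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem{Le} C. Lech, Note on multiplicities of ideals, Ark. Mat. 4 (1960), 63--86.

\bibitem{Ok} A. Okounkov, Why would multiplicities be log-concave?, in The Orbit Method in Geometry and Physics, Progr. Math. 213, Birkh\"auser, 2003, 329--347.

\bibitem{R1} D. Rees, A note on analytically unramified local rings, J. London Math. Soc. 36 (1961), 24--28.

\bibitem{R2} D. Rees, Amao's theorem and reduction criteria, J. London Math. Soc. (2) 32 (1985), 404--410.

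\bibitem{Sa} P. Sarkar, Epsilon multiplicity, multiplicity=volume formula and analytic spread of family of ideals, arXiv:2605.03814.

\bibitem{Sw} I. Swanson, Powers of ideals: primary decompositions, Artin--Rees lemma and regularity, Math. Ann. 307 (1997), 299--313.

\bibitem{UV} B. Ulrich and J. Validashti, Numerical criteria for integral dependence, Math. Proc. Cambridge Philos. Soc. 151 (2011), 95--102.

\bibitem{YZ} X. Yuan and T. Zhang, Effective bounds of linear series on algebraic varieties and arithmetic varieties, arXiv:1401.5772.

\bibitem{ZS} O. Zariski and P. Samuel, Commutative Algebra, Volume II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
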